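\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\Cset}{\mathbb{C}}
\newcommand{\bc}{\mathbf{c}}
\def\Cent{{\rm Z}}
\def\Sym{{\rm Sym}}
\def\red{{\rm red}}
\def\HP{{\rm HP}}
\def\rH{{\rm H}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\Mat{{\rm M}}
\def\Irr{{\rm Irr}}
\def\cO{{\mathcal O}}
\def\cH{{\mathcal H}}
\def\fs{{\mathfrak s}}
\def\fa{{\mathfrak a}}
\def\fX{{\mathfrak X}}
\def\q{{/\!/}}

\begin{document}
\title{Idempotents and geometric structure in the smooth dual of $\GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct proof of the Aubert--Baum--Plymen conjecture for
$p$-adic $\GL(n)$. One calculation with the defining relations of the
affine Hecke algebra yields the bijection, its continuity, the
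reducibility locus and the periodic cyclic homology.
\end{abstract}

\section{Introduction}

Aubert, Baum and Plymen \cite{ABP} conjectured that each Bernstein
component of a reductive $p$-adic group is modelled on an extended
quotient. Their main theorem is the case of $\GL(n)$, and it is this
theorem that we reprove. We do not discuss their examples $\SL(2)$ and
$G_2$.

The proof in \cite{ABP} takes its bijection from the local Langlands
correspondence and its reducibility criterion from
Bernstein--Zelevinsky \cite{BZ}. The homological assertion is proved
in \cite{BP} and \cite{ABP1}. There one passes to affine Hecke algebras
by the theory of types, and then uses Lusztig's asymptotic algebra,
through the work of Baum--Nistor \cite{BN} and Xi \cite{Xi}. The
asymptotic algebra is also the basis of the recent treatment by
Dawydiak \cite{Da}. Solleveld \cite{So1}, \cite{So2} handles general
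affine Hecke algebras by means of graded Hecke algebras and harmonic
analysis.

We keep the passage to affine Hecke algebras, and replace the rest by
an elementary calculation (Lemmas \ref{straight}--\ref{standard}). It
exhibits the coordinate ring of each component of the extended quotient
as a corner $eAe$ in a quotient $A$ of the affine Hecke algebra. The
conjecture then follows from general properties of idempotents and of
periodic cyclic homology. We assume no classification of irreducible
representations and no reducibility criterion, and we use neither
Langlands parameters nor Kazhdan--Lusztig theory.

The stratification that appears is known, and our contribution is its
proof. The closest earlier work is that of Schneider--Zink \cite{SZ}
and Girsch--Helm \cite{GH}. Starting from the classification of
irreducible representations, they stratify the smooth representations
of $\GL(n)$ by partitions, and the strata in \cite{GH} are shown to be
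module categories over commutative rings attached to smooth varieties.
Koenig--Xi \cite{KX} obtain a chain of ideals in the affine Hecke
algebra from the asymptotic algebra. Our Lemmas \ref{generate} and
\ref{divide} were suggested by highest derivatives \cite{Ze} and by the
Drinfeld polynomials of Weyl modules \cite{CP}. Lemma \ref{standard} is
a classical calculation with standard modules, see \cite{Ze},
\cite{Ro}. The cocharacters and the hypersurfaces in the next section
come from \cite{BP} and \cite{ABP}.

\section{The extended quotient for symmetric groups}

Let the finite group $W$ act on the complex affine variety $D$.

\begin{defn}
The \emph{extended quotient} is
\[
D\q W=\{(\gamma,x)\in W\times D:\gamma x=x\}/W
=\bigsqcup_\gamma D^\gamma/\Cent(\gamma),
\]
where $\gamma$ runs through representatives of the conjugacy classes
and $\Cent(\gamma)$ is the centralizer. Forgetting $\gamma$ gives
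$\pi\colon D\q W\to D/W$. The \emph{reduced quotient} is
$(D/W)_\rho=\pi(D\q W-D/W)$.
\end{defn}

Fix positive integers $r,f$, and take $D=(\Cset^\times)^r$, $W=S_r$.
Let $\alpha=(\alpha_1\ge\alpha_2\ge\cdots)$ be a partition of $r$ and
let $\lambda$ be the conjugate partition. Cut $[1,r]$ into consecutive
intervals $K_i$ of lengths $\lambda_i$, and let $\gamma$ have the $K_i$
as its cycles. The torus $D^\gamma$ has one coordinate $z_i$ for each
cycle, and $\Cent(\gamma)$ acts by permuting the coordinates of cycles
of equal length. Hence
\[
\bc_\alpha:=D^\gamma/\Cent(\gamma)
=\prod_j\Sym^{\alpha_j-\alpha_{j+1}}\Cset^\times .
\]
The coordinate ring $\cO(\bc_\alpha)$ is the polynomial ring in the
non-leading coefficients of the polynomials
$\prod_{\lambda_i=j}(u-z_i)$, with the constant terms inverted. In
particular $\bc_\alpha$ is smooth. Note that $\bc_{(r)}=D/W$.

\begin{defn}
The cocharacter $h_\alpha\colon\Cset^\times\to D$ has entries
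\[
t^{f(\lambda_i-1)},\ t^{f(\lambda_i-3)},\ \ldots,\ t^{f(1-\lambda_i)}
\]
along $K_i$. The map $\pi_t\colon D\q W\to D/W$ sends the class of
$x\in D^\gamma$ to the orbit of $h_\alpha(t)x$.
\end{defn}

In general we have finitely many pairs $(r_\nu,f_\nu)$. Then $\alpha$
is a tuple of partitions, one for each $\nu$, and we define
$D,W,\bc_\alpha,h_\alpha,\pi_t$ by taking products. We order
partitions, and then tuples of partitions, lexicographically. The
largest $\alpha$ labels $D/W$, and has $h_\alpha=1$.

\begin{lem}\label{geometry}
The $\pi_t$ form an algebraic family of finite morphisms with
$\pi_1=\pi$. The varieties $\fX_t=\pi_t(D\q W-D/W)$ form a flat family
over $\Cset^\times$.
\end{lem}

\begin{proof}
Exchanging two intervals $K_i$ of equal length fixes $h_\alpha(t)$, so
$(t,x)\mapsto\pi_t(x)$ is a well-defined morphism. For fixed $t$, the
composite $D^\gamma\to\bc_\alpha\to D/W$ is a closed embedding into $D$
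followed by the quotient map. So $\cO(D^\gamma)$, and with it the
submodule $\cO(\bc_\alpha)$, is finite over $\cO(D/W)$.

Suppose there is a single pair $(r,f)$. Every point of $\fX_t$ has two
coordinates with ratio $t^{2f}$. Conversely, every such point comes
from the component of a transposition. So $\fX_t$ has the equation
\[
\Phi_t=\prod_{i\ne j}(x_i-t^{2f}x_j)=0 .
\]
In general $\Phi_t$ is the product of these expressions over $\nu$.
Since $\cO(D/W)$ is a domain and no $\Phi_{t_0}$ is zero, no $t-t_0$ is
a zero divisor on $\cO(D/W)[t^{\pm1}]/(\Phi_t)$. This module is
therefore torsion-free, hence flat, over $\Cset[t^{\pm1}]$.
\end{proof}

As in \cite{ABP}, the family is the one defined by this equation. The
fibre is reduced unless some $t^{2f_\nu}=-1$: for $t^{2f}=1$ the
displayed product is the discriminant up to sign, and for
$t^{2f}\ne\pm1$ its linear factors are distinct.

\section{The conjecture and the affine Hecke algebra}\label{setup}

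Let $G$ be a connected reductive group over a nonarchimedean local
field $F$ whose residue field has $q$ elements. Fix an inertial class
$\fs=[M,\sigma]_G$, with Bernstein torus $D$, finite group $W$, and
Bernstein ideal $\cH(G)^\fs$ in the Hecke algebra $\cH(G)$. Give
$\Irr(G)^\fs$ the Jacobson topology. For $x\in D$, let $i(x)$ be the
normalized parabolically induced representation. Its constituents are
the members of the fibre over $Wx$ of the infinitesimal character
$inf.ch.\colon\Irr(G)^\fs\to D/W$. Let $(D/W)_\red$ be the set of
orbits $Wx$ for which $i(x)$ is reducible. Cohomology will have complex
coefficients and be graded by parity.

\begin{conj}[Aubert--Baum--Plymen]\label{conj}
We have $\HP_*(\cH(G)^\fs)\cong\rH^*(D\q W)$. Moreover, there exist a
continuous bijection $\mu\colon D\q W\to\Irr(G)^\fs$ and an algebraic
family of finite morphisms $\pi_t\colon D\q W\to D/W$,
$t\in\Cset^\times$, with the following properties.

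(1) We have $\pi_1=\pi$ and $\pi_{\sqrt q}=(inf.ch.)\circ\mu$. The
varieties $\fX_t=\pi_t(D\q W-D/W)$ form a flat family, with
$\fX_1=(D/W)_\rho$ and $\fX_{\sqrt q}=(D/W)_\red$.

(2) On each irreducible component $\bc$ of $D\q W$ we have
$\pi_t(x)=\pi(h_\bc(t)\cdot x)$ for a cocharacter $h_\bc$ of $D$, which
is trivial when $\bc=D/W$.
\end{conj}

\begin{defn}
Let $v>0$. The \emph{affine Hecke algebra} $H(r,v)$ is generated by
$\cO=\Cset[X_1^{\pm1},\ldots,X_r^{\pm1}]$ and $T_1,\ldots,T_{r-1}$,
subject to the braid relations and
\[
(T_i-v)(T_i+1)=0,\quad T_iX_iT_i=vX_{i+1},\quad
T_iX_j=X_jT_i\ \ (j\ne i,i+1).
\]
\end{defn}

Now let $G=\GL(n,F)$. Write $\sigma=\bigotimes_\nu\tau_\nu^{\otimes
r_\nu}$, where the $\tau_\nu$ are supercuspidal and none is an
unramified twist of another. Then $D\cong\prod(\Cset^\times)^{r_\nu}$
and $W=\prod S_{r_\nu}$. Our one input on the structure of this
component is the following theorem of Bushnell--Kutzko, see
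\cite[5.6.6]{BK1}, \cite[2.12, 4.3, 8.4]{BK2}, \cite[1.5]{BK3}.

\medskip\noindent
(BK) \emph{There are positive integers $f_\nu$, and an idempotent
$e_\fs$ generating the ideal $\cH(G)^\fs$, such that
$e_\fs\cH(G)e_\fs$ is a matrix algebra over}
\begin{equation}\label{tensor}
H=\bigotimes_\nu H(r_\nu,q^{f_\nu}).
\end{equation}
\emph{The variables $X_i$ can be taken as the coordinates on $D$, in
such a way that the resulting equivalence of categories sends $i(x)$
to the $H$-module $\Hom_{\cO(D)}(H,\Cset_x)$.}

\medskip
Thus $\Irr(G)^\fs$ is homeomorphic to the space of simple $H$-modules,
and $inf.ch.$ records the action of the central subalgebra $\cO(D)^W$.

\section{The corners of the affine Hecke algebra}

Until Theorem \ref{corner}, let $H=H(r,v)$. For an interval
$J\subset[1,r]$, let $H_J$ be the affine Hecke subalgebra on the
letters of $J$, and let $\Lambda_J$ be its central subalgebra of
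symmetric Laurent polynomials. Subalgebras attached to disjoint
intervals commute. The idempotent
\[
e_J=\sum_{w\in S_J}T_w\Big/\sum_{w\in S_J}v^{\ell(w)}
\]
satisfies $T_ie_J=e_JT_i=ve_J$ whenever $i,i+1\in J$. We recall three
basic facts, see \cite[\S3]{Lu} for the first.

\begin{itemize}
\item[(H1)] The $T_w$, $w\in S_r$, form a basis of $H$ as a left and as
a right $\cO$-module. For $g\in\cO$ we have
\[
gT_w-T_wg^w\in\sum_{\ell(y)<\ell(w)}\cO T_y
=\sum_{\ell(y)<\ell(w)}T_y\cO,
\qquad\text{where }X_i^w=X_{w^{-1}(i)} .
\]
\item[(H2)] If $w(i+1)=w(i)+1$ then $T_wT_i=T_{w(i)}T_w$.
\item[(H3)] $e_JH_Je_J=\Lambda_Je_J$.
\end{itemize}
In (H2), both sides equal $T_{ws_i}$. For (H3), write an element of
$e_JH_Je_J$ as $ge_J$ with $g$ a Laurent polynomial. Then $g$ is
symmetric, because
\[
0=(T_i-v)ge_J=(vX_i-X_{i+1})\,\frac{g-g^{s_i}}{X_{i+1}-X_i}\,e_J .
\]
We also recall that each element of a double coset of parabolic
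subgroups factors as $xwy$ with lengths adding, where $w$ is the
shortest element and $x,y$ lie in the two subgroups.

For the next three lemmas fix $1\le k\le r$, and put
\[
e=e_{[1,k]},\qquad I=He_{[1,k+1]}H,\qquad
\varepsilon_l=e\,e_{[k+1,k+l]}\quad(0\le l\le r-k).
\]
If $k=r$ we take $I=0$. The sign $\equiv$ denotes congruence modulo
$I$.

\begin{lem}\label{straight}
Let $a\le k$ and $\varepsilon'=e_{[1,a]}e_{[a+1,k+l]}$. Then
$\varepsilon'T_w\varepsilon_l\in\Cset\,\varepsilon'\varepsilon_l+I$ for
all $w\in S_{k+l}$.
\end{lem}

\begin{proof}
Up to a positive factor, $\varepsilon'T_w\varepsilon_l$ depends only on
the double coset of $w$, that is, on
$j(w)=\#\{i>k:w(i)\le a\}$. We have $j(1)=0$. Suppose $j=j(w)>0$. Then
$j\le a$, so the largest value of $j(y)$ for $y\in S_{k+j}$ is $j$. The
element $e_{[1,k+j]}$ lies in $I$ and is a positive combination of
these $T_y$. So the relation
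$\varepsilon'e_{[1,k+j]}\varepsilon_l\equiv0$ expresses
$\varepsilon'T_w\varepsilon_l$ through terms with $j(y)<j$, and we
conclude by induction.
\end{proof}

\begin{lem}\label{generate}
Let $B=\Lambda_{[1,k]}H_{[k+1,r]}$. Then $eHe\subset Be+I$.
\end{lem}

\begin{proof}
The algebra $B$ commutes with $e$, so $U=Be+I$ is a $B$-bimodule. We
prove $egT_we\in U$, for all $g\in\cO$, by induction on $\ell(w)$.

For $i\ne k$ we have $T_ie=eT_i\in Be$ and $\cO T_i\subset
T_i\cO+\cO$. So induction applies if $ws_i$ or $s_iw$ is shorter than
$w$ for some $i\neq k$. Otherwise, for some $j\ge0$, the permutation
$w$ exchanges the intervals
\[
J=[k-j+1,k],\qquad J'=[k+1,k+j],
\]
preserving the order in each, and fixes all other letters.

The idempotent $e_{[1,k-j]}$ commutes with $T_w$ and is absorbed by
$e$. By (H3) we may therefore assume that $g$ is symmetric in
$X_1,\ldots,X_{k-j}$. The identity
\[
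\prod_{i\le k-j}(u-X_i)=\prod_{i\le k}(u-X_i)\Big/\prod_{i\in J}(u-X_i)
\]
shows that $g$ is then a sum of products $bm$, with $b\in B\cap\cO$ and
$m$ a Laurent monomial in the variables of $J$. By (H1) and induction,
\[
e\,bm\,T_we\in b\,(eT_we)\,m^w+U .
\]
Here $m^w$ involves only the variables of $J'$, so it lies in $B$.
Finally, (H2) gives $e_JT_w=T_we_{J'}$ and $T_we_J=e_{J'}T_w$. Hence
$eT_we=\varepsilon_jT_w\varepsilon_j$, and this lies in
$\Cset\varepsilon_j+I\subset U$ by Lemma \ref{straight}.
\end{proof}

\begin{lem}\label{divide}
Let $1\le l\le\min(k,r-k)$. Divide $\prod_{i=1}^k(u-X_i)$ by
$\prod_{i=1}^l(u-vX_{k+i})$. Then each coefficient $\delta$ of the
remainder satisfies $\delta\varepsilon_l\equiv0$.
\end{lem}

\begin{proof}
Put $y_i=T_i\cdots T_ke$ and $y_{k+1}=e$. The sum $y_1+\cdots+y_{k+1}$
is a multiple of $e_{[1,k+1]}$, so it lies in $I$. Since $T_iy_m=vy_m$
for $m\ge i+2$, descending induction on $i$ gives
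\[
(T_i-v+1)\cdots(T_k-v+1)e=y_i-(v-1)(y_{i+1}+\cdots+y_{k+1}).
\]
For $i=1$ the right side is congruent to $vy_1$. As
$X_iT_i=(T_i-v+1)X_{i+1}$, we obtain
\[
X_1T_1\cdots T_ke\equiv T_1\cdots T_ke\cdot vX_{k+1}.
\]

Define $d\in S_{k+l}$ by $d(i)=i+l$ for $i\le k$, and $d(k+i)=i$. Then
$T_d=T_{d'}T_1\cdots T_k$ with $d'(1)=1$, and $T_{d'}$ commutes with
$X_1$. This proves the case $i=1$ of
\begin{equation}\label{shift}
X_iT_de\equiv T_de\cdot vX_{k+i}\qquad(1\le i\le l).
\end{equation}
The other cases follow from $vX_{i+1}=T_iX_iT_i$ and
$T_iT_d=T_dT_{k+i}$ for $i<l$.

Let $\varepsilon'=e_{[1,l]}e_{[l+1,k+l]}$. By (H2) and Lemma
\ref{straight} there is a scalar $c$ with
$T_d\varepsilon_l=\varepsilon'T_d\varepsilon_l\equiv
c\,\varepsilon'\varepsilon_l$. Let $g$ be a symmetric polynomial in $l$
variables and let $b\in\Lambda_{[1,k]}$. Then $g(X_1,\ldots,X_l)$
commutes with $\varepsilon'$, and $b$ commutes with $\varepsilon_l$. So
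(\ref{shift}) gives
\begin{align*}
T_d\,g(vX_{k+1},\ldots,vX_{k+l})\,b\,\varepsilon_l
&\equiv g(X_1,\ldots,X_l)\,T_d\varepsilon_l\,b\\
&\equiv c\,\varepsilon'\,g(X_1,\ldots,X_l)\,b\,\varepsilon_l .
\end{align*}
Now divide $\prod_{i\le k}(u-X_i)$ by $\prod_{i\le l}(u-Y_i)$, with
indeterminates $Y_i$. Each coefficient of the remainder is a sum of
such products $g(Y)b$. It becomes $\delta$ at $Y_i=vX_{k+i}$, and it
vanishes at $Y_i=X_i$ because $l\le k$. Hence
$T_d\delta\varepsilon_l\equiv0$, and $T_d$ is invertible.
\end{proof}

Given a partition $\alpha$ of $r$, cut $[1,r]$ into consecutive
intervals $J_j$ of lengths $\alpha_j$, and put
\[
e_\alpha=\prod_je_{J_j},\qquad S_\alpha=\prod_jS_{J_j}.
\]
Let $\lambda,K_i,\gamma$ be as in section 2, and let
$R=\cO(D^\gamma)$. The algebra $H_\lambda=\prod_iH_{K_i}$ has a
homomorphism to $R$ which sends each generator $T_m$ to $-1$, and the
$j$th variable of $K_i$ to
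\[
z_{ij}=v^{(\lambda_i+1)/2-j}z_i .
\]

\begin{defn}
The \emph{standard module} is $V_\alpha=H\otimes_{H_\lambda}R$.
\end{defn}

By (H1), $V_\alpha$ is free over $R$ on the $T_w\otimes1$ with $w$
shortest in $wS_\lambda$. In this basis the $T_i$ act by matrices with
entries in $\Cset$.

\begin{lem}\label{standard}
If $\beta>\alpha$ then $e_\beta V_\alpha=0$. The $R$-module $e_\alpha
V_\alpha$ is free of rank one, and $g\in\cO^{S_\alpha}$ acts on it by
the scalar obtained on substituting $z_{ij}$ for the $i$th variable of
$J_j$.
\end{lem}

\begin{proof}
Let $\beta$ be any partition of $r$, with intervals $J'_j$. The module
$e_\beta V_\alpha$ is spanned by the vectors $\xi_w=e_\beta
T_w\otimes1$. Up to a nonzero scalar, $\xi_w$ depends only on $S_\beta
wS_\lambda$, that is, on the matrix with entries $\#(J'_j\cap wK_i)$.
Take $w$ shortest in its double coset. If some entry exceeds $1$, then
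$w$ maps two consecutive letters of some $K_i$, in order, to
consecutive letters of some $J'_j$. Then (H2) gives $v\xi_w=-\xi_w$,
so $\xi_w=0$. If no entry exceeds $1$, then for all $j$
\[
\beta_1+\cdots+\beta_j\le\sum_i\min(\lambda_i,j)
=\alpha_1+\cdots+\alpha_j .
\]
This excludes $\beta>\alpha$. For $\beta=\alpha$ equality holds
throughout, which leaves just one matrix. Its shortest representative
$w$ sends the $j$th letter of $K_i$ to the $i$th letter of $J_j$. The
cosets $xwS_\lambda$, $x\in S_\alpha$, are distinct, so $\xi_w\ne0$.
Finally, $g$ commutes with $e_\alpha$, and $\xi_y=0$ when
$\ell(y)<\ell(w)$. So (H1) gives $g\xi_w=e_\alpha T_wg^w\otimes1$.
\end{proof}

For the tensor product (\ref{tensor}) and a tuple $\alpha$, we define
$e_\alpha$ and $V_\alpha$ as tensor products.

\begin{thm}\label{corner}
Let $H$ be the algebra (\ref{tensor}), and let $A_\alpha$ be its
quotient by the ideal generated by all $e_\beta$ with $\beta>\alpha$.
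The action on $e_\alpha V_\alpha$ gives an isomorphism
\[
e_\alpha A_\alpha e_\alpha\cong\cO(\bc_\alpha)\subset\cO(D^\gamma).
\]
For $g\in\cO(D)^W$ it sends $ge_\alpha$ to $g\circ\pi_{\sqrt q}$.
\end{thm}

\begin{proof}
First let $H=H(r,v)$ with $v=q^f$, and write
$C=e_\alpha A_\alpha e_\alpha$. Put
\[
E_j=e_{J_1}\cdots e_{J_j},\qquad H^{(j)}=H_{J_j\cup J_{j+1}\cup\cdots}.
\]
We will apply Lemmas \ref{generate} and \ref{divide} to $H^{(j)}$ with
$k=\alpha_j$. The ideal $I\subset H^{(j)}$ of those lemmas satisfies
$E_{j-1}I=0$ in $A_\alpha$. Indeed, $E_{j-1}$ commutes with $H^{(j)}$.
If $I\neq0$, the product of $E_{j-1}$ with the generator of $I$ is the
idempotent attached to the composition
$(\alpha_1,\ldots,\alpha_{j-1},\alpha_j+1,1,\ldots,1)$. By (H2) this is
conjugate to $e_\beta$, where $\beta$ is the decreasing rearrangement,
and $\beta>\alpha$.

Lemma \ref{generate} now shows, by induction on $j$, that
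$E_jA_\alpha E_j$ is the image of
$\Lambda_{J_1}\cdots\Lambda_{J_j}H^{(j+1)}E_j$. So $C$ is a quotient of
$\cO^{S_\alpha}$. It is commutative, and is generated by the
coefficients of the polynomials
\[
P_j(u)=\prod_{i\in J_j}(u-v^{j-1}X_i)\in C[u]
\]
together with the inverses of their constant terms. (If $\alpha_j=0$
then $P_j=1$.) By Lemma \ref{divide}, $P_{j+1}$ divides $P_j$. Hence
$C$ is equally generated by the coefficients, and the inverses of the
constant terms, of the monic polynomials $Q_j=P_j/P_{j+1}$.

Lemma \ref{standard} provides a homomorphism $C\to\cO(D^\gamma)$, under
which
\[
P_j\mapsto\prod_{\lambda_i\ge j}(u-v^{(\lambda_i-1)/2}z_i),\qquad
Q_j\mapsto\prod_{\lambda_i=j}(u-v^{(j-1)/2}z_i).
\]
Up to nonzero scalars, the non-leading coefficients of the $Q_j$ go to
the algebraically independent coordinates on $\bc_\alpha$ listed in
section 2. So the homomorphism is injective, with image
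$\cO(\bc_\alpha)$. The last assertion holds because the $z_{ij}$ are
the entries of $h_\alpha(\sqrt q)z$.

In general, increasing one partition in a tuple increases the tuple. So
$e_\alpha A_\alpha e_\alpha$ is a quotient of the tensor product of the
corners just computed, namely $\cO(\bc_\alpha)$. If $\beta>\alpha$,
then some entry of $\beta$ exceeds the corresponding entry of $\alpha$,
so $e_\beta V_\alpha=0$. The faithful action of $\cO(\bc_\alpha)$ on
$e_\alpha V_\alpha$ thus factors through this quotient, and the
quotient map is an isomorphism.
\end{proof}

\section{Application to the general linear group}

We use the following general properties of $\HP_*$ on complex algebras,
unital or not, see \cite{CQ}, \cite{Go}, \cite{Lo}. It is invariant
under polynomial homotopies, under quotients by nilpotent ideals, and
under the corner embeddings $A\to\Mat_m(A)$. Every extension has a
six-term exact sequence. For a smooth affine variety $Y$ there is a
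natural isomorphism $\HP_*(\cO(Y))\cong\rH^*(Y)$.

The next lemma is a form of Morita invariance, compare \cite{Cu}. The
proof combines a generalized matrix algebra, as in \cite{KX}, with the
usual rotation homotopy.

\begin{lem}\label{morita}
Let $A$ be a unital algebra, finitely generated as a module over its
centre, and let $e\in A$ be an idempotent. Then
$\HP_*(eAe)\to\HP_*(AeA)$ is surjective.
\end{lem}

\begin{proof}
Choose module generators $a_1,\ldots,a_m$. Let $x$ be the row $(a_ie)$,
let $y$ be the column $(ea_i)$, and put $\Psi=yx$. Let $B$ be
$\Mat_m(eAe)$ with the product $b*b'=b\Psi b'$. Then $\phi(b)=xby$ is a
homomorphism from $B$ onto $AeA$. If $\phi(b)=0$ then $\Psi b\Psi=0$.
So $\ker\phi$ has cube zero, and $\phi$ induces an isomorphism on
$\HP_*$. The block matrices
\[
x_t=\begin{pmatrix}tx\\(1-t^2)1_m\end{pmatrix},\qquad
y_t=\begin{pmatrix}t(2-t^2)y&(1-t^2)\Psi\end{pmatrix}
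\]
satisfy $y_tx_t=\Psi$. Hence $b\mapsto x_tby_t$ is a polynomial
homotopy of homomorphisms $B\to\Mat_{m+1}(AeA)$. At $t=1$ it is $\phi$
followed by the corner embedding. At $t=0$ it takes values in
$\Mat_{m+1}(eAe)$.
\end{proof}

\begin{thm}
Conjecture \ref{conj} holds for every inertial class of $\GL(n,F)$.
\end{thm}

\begin{proof}
Take $r_\nu$, $f_\nu$ and $H$ from (BK), and take $h_\alpha$ and
$\pi_t$ from section 2. Part (2) and the equality $\fX_1=(D/W)_\rho$
hold by construction. Finiteness and flatness are Lemma \ref{geometry}.

\smallskip
\emph{The bijection.} For the smallest $\alpha$ we have $e_\alpha=1$.
So each simple $H$-module $L$ has a largest $\alpha$ with
$e_\alpha L\ne0$. The modules with a given $\alpha$ are the simple
$A_\alpha$-modules not killed by $e_\alpha$. As for any idempotent in
any algebra \cite[6.2]{Gr}, the map $L\mapsto e_\alpha L$ is a
bijection from these onto the simple modules of
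$e_\alpha A_\alpha e_\alpha$. By Theorem \ref{corner}, the latter are
the points of $\bc_\alpha$. Inverting, we obtain a bijection
\[
\mu\colon D\q W\to\Irr(G)^\fs,
\]
and Theorem \ref{corner} also gives
$(inf.ch.)\circ\mu=\pi_{\sqrt q}$.

\smallskip
\emph{Continuity.} Let $\fa$ be a two-sided ideal of $H$, let
$x\in\bc_\alpha$ and let $L=\mu(x)$. Since $L=He_\alpha L$, and $\fa L$
is $0$ or $L$, the ideal $\fa$ kills $L$ if and only if
$e_\alpha\fa e_\alpha$ kills $e_\alpha L$. So the closed set defined by
$\fa$ pulls back to the zero set in $\bc_\alpha$ of the image of
$e_\alpha\fa e_\alpha$ in $\cO(\bc_\alpha)$.

\smallskip
\emph{Reducibility.} The constituents of $i(x)$ are the $\mu(y)$ with
$\pi_{\sqrt q}(y)=Wx$. Exactly one such $y$ lies on the component
$D/W$. If $Wx\in\fX_{\sqrt q}$ there is a second $y$, and $i(x)$ is
reducible. Otherwise $e_\alpha$, for the largest $\alpha$, is nonzero
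on every composition factor of $\Hom_{\cO(D)}(H,\Cset_x)$. By (H1) we
have $He_\alpha=\cO(D)e_\alpha$, so $e_\alpha$ has rank one on this
module. Hence there is only one composition factor. This proves
$\fX_{\sqrt q}=(D/W)_\red$.

\smallskip
\emph{Periodic cyclic homology.} Write $A=A_\alpha$, $e=e_\alpha$ and
$R=\cO(D^\gamma)$. On $V_\alpha$, the idempotent $e$ acts by a constant
matrix of rank one. So, in a suitable basis, the composite
\[
\cO(\bc_\alpha)\cong eAe\longrightarrow AeA\longrightarrow A
\longrightarrow\End_R(V_\alpha)
\]
is the inclusion $\cO(\bc_\alpha)\subset R$ followed by a corner
embedding. On $\HP_*$ it induces the pull-back
$\rH^*(\bc_\alpha)\to\rH^*(D^\gamma)$, which is injective because
$\bc_\alpha$ is the quotient of $D^\gamma$ by a finite group. With
Lemma \ref{morita}, this shows that the first arrow is bijective on
$\HP_*$ and that the second is injective. The six-term sequence
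therefore reduces to
\[
0\longrightarrow\rH^*(\bc_\alpha)\longrightarrow\HP_*(A)
\longrightarrow\HP_*(A/AeA)\longrightarrow0 .
\]
For the largest $\alpha$ we have $A=H$. The quotient $A/AeA$ is the
algebra attached to the predecessor of $\alpha$, and is zero for the
smallest $\alpha$. Consequently
\[
\HP_*(H)\cong\bigoplus_\alpha\rH^*(\bc_\alpha)=\rH^*(D\q W).
\]

Finally, $\cH(G)^\fs$ is the directed union of the unital algebras
$e'\cH(G)e'$, where $e'$ is the $\fs$-component of the idempotent of a
sufficiently small compact open subgroup. Each of these is generated as
an ideal by $e_\fs$. Cyclic homology is Morita invariant for unital
algebras and commutes with direct limits. So the inclusion
$e_\fs\cH(G)e_\fs\subset\cH(G)^\fs$ induces an isomorphism on cyclic
homology, and hence on $\HP_*$. By (BK) we conclude that
$\HP_*(\cH(G)^\fs)\cong\HP_*(H)\cong\rH^*(D\q W)$.
\end{proof}

\begin{thebibliography}{99}

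\bibitem{ABP1} A.-M. Aubert, P. Baum, R. Plymen, The Hecke algebra of a
reductive $p$-adic group: a geometric conjecture, arXiv:math/0502234.

\bibitem{ABP} A.-M. Aubert, P. Baum, R. Plymen, Geometric structure in
the representation theory of $p$-adic groups, C. R. Math. Acad. Sci.
Paris 345 (2007), 573--578.

\bibitem{BN} P. Baum, V. Nistor, Periodic cyclic homology of
Iwahori--Hecke algebras, K-Theory 27 (2002), 329--357.

\bibitem{BZ} I. N. Bernstein, A. V. Zelevinsky, Induced representations
of reductive $p$-adic groups I, Ann. Sci. \'Ecole Norm. Sup. 10 (1977),
441--472.

\bibitem{BP} J. Brodzki, R. Plymen, Complex structure on the smooth
dual of $\GL(n)$, Documenta Math. 7 (2002), 91--112.

\bibitem{BK1} C. J. Bushnell, P. C. Kutzko, The admissible dual of
$\GL(N)$ via compact open subgroups, Ann. of Math. Studies 129,
Princeton, 1993.

\bibitem{BK2} C. J. Bushnell, P. C. Kutzko, Smooth representations of
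reductive $p$-adic groups: structure theory via types, Proc. London
Math. Soc. 77 (1998), 582--634.

\bibitem{BK3} C. J. Bushnell, P. C. Kutzko, Semisimple types in
$\GL_n$, Compositio Math. 119 (1999), 53--97.

\bibitem{CP} V. Chari, A. Pressley, Weyl modules for classical and
quantum affine algebras, Represent. Theory 5 (2001), 191--223.

\bibitem{Cu} J. Cuntz, Morita invariance in cyclic homology for
nonunital algebras, K-Theory 15 (1998), 301--305.

\bibitem{CQ} J. Cuntz, D. Quillen, Excision in bivariant periodic
cyclic cohomology, Invent. Math. 127 (1997), 67--98.

\bibitem{Da} S. Dawydiak, On Braverman--Kazhdan's asymptotic Hecke
algebra for inner forms of $\GL_n$, arXiv:2606.21313.

\bibitem{GH} J. Girsch, D. Helm, On families of degenerate
representations of $\GL_n(F)$, arXiv:2504.02098.

\bibitem{Go} T. Goodwillie, Cyclic homology, derivations, and the free
loopspace, Topology 24 (1985), 187--215.

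\bibitem{Gr} J. A. Green, Polynomial representations of $\GL_n$,
Lecture Notes in Math. 830, Springer, 1980.

\bibitem{KX} S. Koenig, C. Xi, Affine cellular algebras, Adv. Math. 229
(2012), 139--182.

\bibitem{Lo} J.-L. Loday, Cyclic homology, Grundlehren 301, Springer,
1992.

\bibitem{Lu} G. Lusztig, Affine Hecke algebras and their graded
version, J. Amer. Math. Soc. 2 (1989), 599--635.

\bibitem{Ro} J. D. Rogawski, On modules over the Hecke algebra of a
$p$-adic group, Invent. Math. 79 (1985), 443--465.

\bibitem{SZ} P. Schneider, E.-W. Zink, $K$-types for the tempered
components of a $p$-adic general linear group, J. Reine Angew. Math.
517 (1999), 161--208.

\bibitem{So1} M. Solleveld, On the classification of irreducible
representations of affine Hecke algebras with unequal parameters,
Represent. Theory 16 (2012), 1--87.

\bibitem{So2} M. Solleveld, Hochschild homology of affine Hecke
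algebras, arXiv:1108.5286.

\bibitem{Xi} N. Xi, The based ring of two-sided cells of affine Weyl
groups of type $\widetilde A_{n-1}$, Mem. Amer. Math. Soc. 157 (2002),
no. 749.

\bibitem{Ze} A. V. Zelevinsky, Induced representations of reductive
$p$-adic groups II, Ann. Sci. \'Ecole Norm. Sup. 13 (1980), 165--210.

\end{thebibliography}

\end{document}
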